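\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{repA}{Theorem \ref{T:Asymptotic}}
\newtheorem*{repB}{Theorem \ref{T:Stable}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rk}{\operatorname{rk}}

\title{The Asymptotic Trisection Genus of a $4$--Manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The trisection genus $g$, the Euler characteristic $\chi$ and the Morse number $\mu$ of a smooth, closed, oriented $4$--manifold satisfy $4g\geq\chi+3\mu-8$. We prove that this is asymptotically an equality, both for the iterated connected sums of any such manifold and along any tower of cyclic covers. It follows that the stable trisection genus of Chu and Tillmann is determined by the Euler characteristic and the stable Morse number whenever the virtual first Betti number is positive. As examples, we compute the stable trisection genus of many real and complex hyperbolic manifolds, including the Davis manifold, and of all Lefschetz fibrations over surfaces of positive genus.
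\end{abstract}

\maketitle

\section{Introduction}

Gay and Kirby~\cite{GK} introduced trisections as a $4$--dimensional counterpart of Heegaard splittings, and Castro, Gay and Pinz\'on-Caicedo~\cite{CGP} extended the description by diagrams to manifolds with boundary. In dimension $3$, the Heegaard genus simply counts handles. In dimension $4$, the genus of the trisection built from a handle decomposition depends on one more number, the tunnel number of the attaching link of the $2$--handles, and this is not controlled by the number of components of the link. So it is natural to ask how much the trisection genus knows that a count of handles does not. This paper answers the question asymptotically: under connected sums and cyclic covers, the contribution of the tunnel number disappears.

We begin with the invariants involved. Throughout, $X$ is a smooth, closed, connected, oriented $4$--manifold, and covers are connected.

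\begin{definition}
The {\em trisection genus} $g(X)$ is the least genus of a trisection of $X$. The {\em Morse number} $\mu(X)$ is the least number of handles in a handle decomposition of $X$. Their {\em stable} versions are
\[
g_\infty(X)=\inf \frac{g(Y)}{d},\qquad \mu_\infty(X)=\inf\frac{\mu(Y)}{d},
\]
where $Y\to X$ ranges over the finite covers and $d$ is the degree.
\end{definition}

A trisection gives three handle decompositions, and averaging over them shows that
\begin{equation}\label{E:Lower}
4g(X)\geq \chi(X)+3\mu(X)-8 .
\end{equation}
Our main result is a converse.

\begin{theorem}\label{T:Asymptotic}
Let $X_n$ be either the connected sum of $n$ copies of $X$, or the $n$--fold cyclic cover of $X$ determined by a fixed primitive class $\theta\in H^1(X;\Z)$. Then $g(X_n)/n$ and $\mu(X_n)/n$ converge, and
\[
g(X_n)=\frac{\chi(X_n)+3\mu(X_n)}{4}+o(n).
\]
\end{theorem}

The invariant $g_\infty$ was defined by Chu and Tillmann~\cite{CT}, who computed it for $S^1\times S^3$, $T^4$ and $S^2$--bundles over surfaces. Stable handle counts go back to Gromov~\cite[\S$8\frac12$]{Gromov}; see~\cite{MTW} for recent work. The next theorem identifies the two points of view.

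\begin{theorem}\label{T:Stable}
If some finite cover of $X$ has positive first Betti number, then
\[
g_\infty(X)=\frac{\chi(X)+3\mu_\infty(X)}{4}.
\]
\end{theorem}

For a closed hyperbolic $4$--manifold, Chu and Tillmann bound the genus of the finite covers above and below by multiples of the volume, with an upper constant depending on a triangulation. They also ask for stronger lower bounds coming from the geometry. Combining our construction with the circle-valued Morse functions of Battista and Martelli~\cite{BM}, and with those in the work of Eyssidieux~\cite{Eys} and Llosa Isenrich and Py~\cite{LIP}, we can determine the genus of infinitely many hyperbolic manifolds up to a bounded error.

\begin{theorem}\label{T:Hyperbolic}
Suppose that $X$ is either a real hyperbolic manifold commensurable with the reflection orbifold of the right-angled $120$--cell, or an arithmetic complex hyperbolic surface of the simplest type. Then there are a constant $C$ and finite covers $Y_n\to X$ of unbounded degree with
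\[
\chi(Y_n)<g(Y_n)\leq\chi(Y_n)+C .
\]
In particular $g_\infty(X)=\chi(X)$. The stable trisection genus of the Davis manifold is $26$.
\end{theorem}

Thus, for hyperbolic $4$--manifolds, no function tending to infinity with the volume or the diameter is a lower bound for $g-\chi$.

The idea of the proofs is to pay for tunnels once and then use them repeatedly. We arrange the $2$--handles to be attached along curves in parallel copies of a single Heegaard surface, after which each one costs exactly one unit of genus. That last step is not new. It is a closed analog of the local modification of relative diagrams in~\cite[\S5.2]{CGP}, and versions of it appear in the work of Castro and Ozbagci on Lefschetz fibrations~\cite{CO} and in the passage from multisections to trisections due to Islambouli and Naylor~\cite{IN}. Mapping tori, where there are no handles to repeat, were trisected by Koenig~\cite{Koenig}. The point here is that {\em every} handle decomposition can be brought to this form once it is repeated often enough, and that by turning half of the copies upside down one meets the lower bound \eqref{E:Lower}.

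We should say plainly what is not proved. The results are asymptotic, and the constants come from the Reidemeister--Singer theorem and depend on $X$. We do not show that $g(X)$ is bounded by a function of $\mu(X)$. We also do not know whether the hypothesis in Theorem~\ref{T:Stable} can be weakened to residual finiteness of an infinite fundamental group, or whether $g_\infty=\chi$ for every closed hyperbolic $4$--manifold.

\section{Trisections of closed manifolds and their handle decompositions}

Write $Q_k=\#^k(S^1\times S^2)$, the boundary of $\natural^k(S^1\times B^3)$.

\begin{definition}
A {\em $(g;k_1,k_2,k_3)$--trisection} of $X$ is a decomposition into three sectors, diffeomorphic to $\natural^{k_i}(S^1\times B^3)$ for $i=1,2,3$, such that any two sectors meet in a genus $g$ handlebody and all three meet in the common boundary of these handlebodies. It is {\em balanced} if $k_1=k_2=k_3$.
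\end{definition}

We do not require trisections to be balanced. The ones constructed below become balanced after a bounded number of stabilizations, so the three theorems of the introduction hold with either convention.

Say that a link $L$ is a {\em set of cores} of a handlebody $H$ if $H$ is the boundary connected sum of a handlebody and of solid tori whose cores are the components of $L$. The following dictionary is proved in~\cite{GK} for balanced trisections and in~\cite{MSZ} in general.

\begin{theorem}[Gay--Kirby~\cite{GK}, Meier--Schirmer--Zupan~\cite{MSZ}]\label{T:Dictionary}
\leavevmode
\begin{enumerate}
\item If $X$ has a $(g;k_1,k_2,k_3)$--trisection and $\{i,j,l\}=\{1,2,3\}$, then $X$ has a handle decomposition with $1,\ k_i,\ g-k_j,\ k_l,\ 1$ handles of index $0,1,2,3,4$.
\item Suppose $X$ has a handle decomposition with $1,a,\ell,b,1$ handles of index $0,1,2,3,4$. If the attaching link $L\subset Q_a$ of the $2$--handles is a set of cores of one handlebody in a genus $g$ Heegaard splitting of $Q_a$, then $X$ has a $(g;a,g-\ell,b)$--trisection.
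\end{enumerate}
\end{theorem}

The consequences we need are elementary. The second is the inequality of Chu and Tillmann~\cite{CT}.

\begin{lemma}\label{L:Basic}
\leavevmode
\begin{enumerate}
\item Inequality \eqref{E:Lower} holds. If it is an equality, then every minimal genus trisection of $X$ is balanced.
\item $g(X)\geq\chi(X)-2+3\rk\pi_1(X)$.
\item If $Y\to X$ is a cover of degree $d$, then $g(Y)\leq d\,g(X)$ and $\mu(Y)\leq d\,\mu(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a trisection of minimal genus $g$ and put $k=k_1+k_2+k_3$. By Theorem~\ref{T:Dictionary}(1), $\chi(X)=2+g-k$, and $X$ has handle decompositions with $2+g+k-2k_j$ handles for $j=1,2,3$. Adding these three numbers gives
\[
3\mu(X)\leq 6+3g+k=8+4g-\chi(X).
\]
Equality forces the three numbers to agree. This proves (1). Since $k_i\geq\rk\pi_1(X)$ for each $i$, we also get (2).

For (3), handle decompositions lift to covers. The fundamental group of the central surface maps onto $\pi_1(X)$, so the trisection lifts to a trisection of $Y$ of genus $d(g-1)+1\leq dg$.
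\end{proof}

Extra $0$-- and $4$--handles can always be cancelled, so a decomposition realizing $\mu(X)$ has one of each. If it has $a$ handles of index $1$ and $b$ of index $3$, then
\begin{equation}\label{E:Odd}
\mu(X)=\chi(X)+2(a+b).
\end{equation}

\section{Stacked links}

In this section all $3$--manifolds are closed, connected and oriented. The two handlebodies of a Heegaard splitting are ordered. A ball is {\em standard} for a splitting if it meets the Heegaard surface in one equatorial disk. Any two standard balls are related by an isotopy preserving the splitting. Connected sums of splittings are formed along standard balls, and stabilization is the connected sum with the genus one splitting of $S^3$.

We use the Reidemeister--Singer theorem~\cite{Reid,Singer} in the following form: given two splittings of a $3$--manifold, their stabilizations of genus $h$ are isotopic for all sufficiently large $h$.

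\begin{definition}
A framed link $L\subset N$ is {\em stacked} on a Heegaard splitting $S$ of $N$ if we can write
\[
N=H\cup(\Sigma\times[0,1])\cup H',
\]
where the levels $\Sigma\times\{t\}$ are Heegaard surfaces for $S$, in such a way that the components of $L$ are simple closed curves $c_i\times\{t_i\}$ with $0<t_1<\dots<t_\ell<1$, each framed by $\pm1$ relative to its level surface.
\end{definition}

Surgery on such a curve amounts to cutting along its level and regluing by a Dehn twist~\cite{Lickorish}. So surgery on $L$ turns $\Sigma\times[0,1]$ into a product again, and $\Sigma\times\{1\}$ is a Heegaard surface in the surgered manifold $N_L$. We call this the {\em induced} splitting $S_L$. It has the same genus as $S$.

\begin{lemma}\label{L:Stack}
\leavevmode
\begin{enumerate}
\item Every framed link is stacked on some Heegaard splitting.
\item Suppose $L$ is stacked on $S$. There is a ball disjoint from $L$ which is standard for both $S$ and $S_L$ and has the following property. If we form the connected sum along it with a splitting $T$ of any $3$--manifold, then $L$ is stacked on $S\#T$ and induces $S_L\#T$.
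\item Suppose $L$ is stacked on $S$, and $L'\subset N_L$ is stacked on a splitting isotopic to $S_L$. After an isotopy of $L'$ in $N_L$, the link $L\cup L'$ lies in $N$, is stacked on $S$, and induces the splitting induced by $L'$.
\item If $L$ has $\ell$ components and is stacked on a splitting of genus $h$, then $L$ is a set of cores of one handlebody in a splitting of genus $h+\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Triangulate $N$ with $L$ in the $1$--skeleton, and let $H$ be a regular neighborhood of the $1$--skeleton. This is one side of a Heegaard splitting, and $L$ is a set of cores of $H$. Within its own solid torus, each component is isotopic to a curve on $\partial H$ running once along the solid torus and any prescribed number of times around it. Choose this number so that the given framing differs from the surface framing by one. Then push the curves into distinct levels.

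(2) Choose a disk $D\subset\Sigma$ missing all the $c_i$, and take $D\times[0,1]$, extended slightly into $H$ and $H'$. This ball is untouched by the surgery. The connected sum replaces $D$ in each level by a punctured copy of the Heegaard surface of $T$.

(3) Let $N_L=H_1\cup(\Sigma'\times[0,1])\cup H_1'$ be the decomposition in which $L'$ is stacked. After an ambient isotopy of $N_L$, we may assume that $\Sigma'\times\{0\}=\Sigma\times\{1\}$ and that $(\Sigma'\times[0,1])\cup H'_1=H'$. Then $L'$ lies in $H'\subset N$, and we concatenate the two product regions.

(4) Make the curves $c_i$ pairwise transverse, and choose $p_i\in c_i$ lying on no other $c_j$. Put
\[
\Gamma_i=(c_i\times\{t_i\})\cup(\{p_i\}\times[0,t_i]).
\]
The union of $H$ with a regular neighborhood of $\Gamma_1\cup\dots\cup\Gamma_\ell$ is a handlebody of genus $h+\ell$ having $L$ as a set of cores. We must check that its complement is a handlebody.

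Let $E_j$ be the result of removing an open regular neighborhood of $\Gamma_j\cup\dots\cup\Gamma_\ell$ from $(\Sigma\times[0,1])\cup H'$. Thus $E_{\ell+1}$ is a handlebody of genus $h$. The annulus $A_j=c_j\times[0,t_j]$ contains $\Gamma_j$. It misses $\Gamma_i$ for $i>j$, because $t_i>t_j$ and $p_i\notin c_j$. Hence $A_j$ meets $E_j$ in a properly embedded disk, and cutting $E_j$ along this disk gives $E_{j+1}$ with a neighborhood of $A_j$ removed. Since $A_j$ collapses to the curve $c_j\times\{0\}\subset\partial E_{j+1}$, this last manifold is diffeomorphic to $E_{j+1}$. Therefore $E_j$ is $E_{j+1}$ with a $1$--handle attached, and $E_1$ is a handlebody of genus $h+\ell$.
\end{proof}

Next we bring in handles of odd index. A {\em cobordism} from $N_0$ to $N_1$ is compact, connected and oriented, and comes with identifications of its two ends. It has a handle decomposition relative to $N_0$ with no $0$-- or $4$--handles, and the handles may be ordered by index.

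Attaching $a$ handles of index $1$ to $N_0\times[0,1]$ is the same as forming the boundary connected sum with $\natural^a(S^1\times B^3)$ along a ball. Let $R_a$ be the genus $a$ splitting of $Q_a$. When $N_0$ has a splitting $S_0$, we always use a ball which is standard for $S_0$ and $R_a$, so that the new boundary $N_0\#Q_a$ comes with the splitting $S_0\#R_a$. We treat $3$--handles in the same way, as $1$--handles attached to the other end.

\begin{definition}
Let $S_0$ and $S_1$ be splittings of $N_0$ and $N_1$. A cobordism $U$ {\em carries $S_0$ to $S_1$ with type $(a,\ell,b)$} if it has a handle decomposition with $a,\ell,b$ handles of index $1,2,3$, and no others, such that the attaching link of the $2$--handles is stacked on $S_0\#R_a$ and induces a splitting isotopic to $S_1\#R_b$.
\end{definition}

\begin{lemma}\label{L:Carry}
Suppose $U$ has a handle decomposition with $a,\ell,b$ handles of index $1,2,3$, and no others. Let $S_0$ and $S_1$ be any splittings of its ends. For all sufficiently large $h$, the cobordism $U$ carries the genus $h$ stabilization of $S_0$ to the genus $h+a-b$ stabilization of $S_1$, with type $(a,\ell,b)$.
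\end{lemma}

\begin{proof}
Let $L\subset N_0\#Q_a$ be the attaching link, so that surgery on $L$ gives $N_1\#Q_b$. By Lemma~\ref{L:Stack}(1), $L$ is stacked on some splitting $T$. By Lemma~\ref{L:Stack}(2), it is stacked on each stabilization of $T$, and induces the stabilization of $T_L$ of the same genus.

Apply the Reidemeister--Singer theorem in both $N_0\#Q_a$ and $N_1\#Q_b$. For large $h$, the genus $h+a$ stabilizations of $T$ and of $S_0\#R_a$ are isotopic, and so are the genus $h+a$ stabilizations of $T_L$ and of $S_1\#R_b$. The stabilizations of $S_0\#R_a$ and $S_1\#R_b$ may be performed in the first summands. It remains only to move $L$ by the first isotopy.
\end{proof}

\begin{lemma}\label{L:Compose}
If $U$ carries $S_0$ to $S_1$ with type $(a,\ell,b)$, and $U'$ carries $S_1$ to $S_2$ with type $(a',\ell',b')$, then $U\cup U'$ carries $S_0$ to $S_2$ with type $(a+a',\ell+\ell',b+b')$.
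\end{lemma}

\begin{proof}
Let $L$ and $L'$ be the two attaching links. The $3$--handles of $U$ and the $1$--handles of $U'$ are attached to $N_1$, from opposite sides, along two standard balls for $S_1$. Make these balls disjoint and exchange the order of the two layers. The level between them is now $N_1\#Q_b\#Q_{a'}$, with the splitting
\[
S^*=S_1\#R_b\#R_{a'}.
\]

Below this level, the $1$--handles of $U'$ are attached along a standard ball for $S_1\#R_b$, which is the splitting induced by $L$. Slide this ball along the Heegaard surface to the ball provided by Lemma~\ref{L:Stack}(2). These $1$--handles can then be attached before the $2$--handles along $L$. By the same lemma, $L$ is stacked on $S_0\#R_{a+a'}$ and induces $S^*$.

Above this level we make the same argument upside down, postponing the $3$--handles of $U$ until after the $2$--handles along $L'$. Then $L'$ is stacked on $S^*$ and induces $S_2\#R_{b+b'}$. Lemma~\ref{L:Stack}(3) now combines $L$ and $L'$ into one stacked link.
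\end{proof}

The isotopy of $L'$ in the last step takes place in the manifold obtained by surgery on $L$, so in general it slides $L'$ over $L$. This is how the tunnel number is able to drop.

\section{Repeated cobordisms and cyclic covers, and proofs of the main theorems}

The lemmas above combine to give our main technical statement.

\begin{prop}\label{P:Repeat}
Let $V$ be a cobordism from a closed connected $3$--manifold $N$ to itself, having a handle decomposition with $k,\ell,k$ handles of index $1,2,3$ and no others. Let $Z_-$ and $Z_+$ be compact, connected, oriented $4$--manifolds with boundaries $N$ and $-N$. Write $V^q$ for the composite of $q$ copies of $V$. Then there is a constant $C$ such that, for all $q$,
\[
g(Z_-\cup V^q\cup Z_+)\leq q(k+\ell)+C .
\]
\end{prop}

\begin{proof}
Remove a ball from each of $Z_\pm$ to get cobordisms from $S^3$ to $N$ and from $N$ to $S^3$. Fix handle decompositions of these, with $a_\pm,\ell_\pm,b_\pm$ handles of index $1,2,3$.

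By Lemma~\ref{L:Carry}, a sufficiently high stabilization $S$ of any given splitting of $N$ has three properties. The first cobordism carries a splitting of $S^3$ to $S$; the cobordism $V$ carries $S$ to $S$; and the last cobordism carries $S$ to a splitting of $S^3$. The second property is where we use that $V$ has equally many $1$-- and $3$--handles. Let $h_0$ be the genus of the first splitting of $S^3$. It does not depend on $q$.

Apply Lemma~\ref{L:Compose} repeatedly and put the two balls back. We obtain a handle decomposition of $Z_-\cup V^q\cup Z_+$ with
\[
a=qk+a_-+a_+,\qquad \ell^*=q\ell+\ell_-+\ell_+,\qquad b=qk+b_-+b_+
\]
handles of index $1,2,3$, whose attaching link is stacked on a splitting of $Q_a$ of genus $h_0+a$. By Lemma~\ref{L:Stack}(4) and Theorem~\ref{T:Dictionary}(2), there is an $(h_0+a+\ell^*;\,a,\,h_0+a,\,b)$--trisection.
\end{proof}

Each of the last three parameters of this trisection is within a constant of $qk$. This justifies the earlier remark about balanced trisections.

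To use the proposition for covers we need a connected hypersurface to cut along. The following argument is a standard one in circle-valued Morse theory.

\begin{lemma}\label{L:Cut}
Suppose a primitive class $\theta\in H^1(X;\Z)$ is represented by a Morse function $X\to S^1$ with $c$ critical points of odd index. Then $\theta$ is dual to a connected hypersurface $M$ such that $X$ cut along $M$ has a handle decomposition, relative to its bottom boundary, with no $0$-- or $4$--handles and at most $c$ handles of odd index.
\end{lemma}

\begin{proof}
Consider cooriented hypersurfaces $M$ dual to $\theta$, possibly disconnected, for which the cut manifold $W$ has a relative handle decomposition with at most $c$ handles of odd index. A regular level of the given function is one such hypersurface. Choose $M$ with the fewest components. It is nonempty since $\theta\neq0$.

Suppose a component $W_0$ of $W$ has empty bottom boundary. Its top boundary is then a nonempty, null-homologous union of components of $M$. Delete these from $M$ and attach the handles of $W_0$ first. This contradicts minimality. In the same way, no component has empty top boundary. So we may cancel all $0$-- and $4$--handles and order the rest by index.

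Suppose a component of $W$ has disconnected bottom boundary. Then some $1$--handle joins two different components of $M$. Pushing $M$ across it lowers the number of components of $M$, and merely moves that handle from the bottom of $W$ to the top. This again contradicts minimality. The same reasoning, with a $3$--handle, applies to top boundaries.

Thus each component of $W$ has connected top and bottom. Since $X$ is connected, these components form a single cycle, and all components of $M$ are homologous. As $\theta$ is primitive, there is only one.
\end{proof}

Fix a primitive class $\theta$, and let $X_n$ be its $n$--fold cyclic cover. The pullback of $\theta$ to $X_m$ is $m\theta_m$ for a primitive class $\theta_m$.

\begin{prop}\label{P:Covers}
Suppose that, for some $m$, the class $\theta_m$ is represented by a Morse function $X_m\to S^1$ with $c$ critical points of odd index. Then there is a constant $C$ such that, for all $n$,
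\[
g(X_n)\leq n\Big(\chi(X)+\frac{3c}{2m}\Big)+C .
\]
\end{prop}

\begin{proof}
Let $M\subset X_m$ be given by Lemma~\ref{L:Cut}, and let $W$ be $X_m$ cut along $M$. Write $w_i$ for its number of $i$--handles. Then $w_1+w_3\leq c$ and $w_2-w_1-w_3=m\chi(X)$.

Lift $M$ to the infinite cyclic cover, and let $t$ be the generator of the deck group given by $\theta$. The region between $M$ and $t^mM$ is $W$. There is an $r_0$ such that $t^rM$ lies above $M$ for all $r\geq r_0$. For such $r$, the region $P_r$ between them is a connected cobordism from $M$ to $M$. For $n\geq r_0$ write $n=2qm+r$ with $r_0\leq r<r_0+2m$. Then $X_n$ consists of $2q$ consecutive copies of $W$ and one copy of $P_r$, arranged in a circle. Only finitely many $r$ occur, so we may fix $r$.

The attaching spheres of the handles of $W$ have positive codimension in their levels. So there is a product region $B\times[0,1]$, with $B$ a $3$--ball, running from the bottom of $W$ to the top and missing all the handles. Change the boundary identifications by an isotopy so that its two ends are the same parametrized ball $B\subset M$. This does not affect the diffeomorphism type of any composite.

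Now build $X_n$ outward from a neighborhood $M\times[0,1]$ of the middle copy of $M$. Attach $q$ copies of $W$ to $M\times\{1\}$, and attach $q$ copies, upside down, to $M\times\{0\}$. What remains is $P_r$, attached along both of its ends. Since $P_r$ is connected, it is the union of a $1$--handle, whose feet are the two copies of $B$, and a compact connected manifold $Z_+$ with connected boundary.

The feet of this $1$--handle miss all the earlier handles, so we may attach it first. This gives a manifold $Z_-$, the union of $M\times[0,1]$ and the $1$--handle, with connected boundary $N=M\#(-M)$. The handles of one copy of $W$ on the first summand, together with those of one inverted copy on the second, form a cobordism $V$ from $N$ to $N$. We have shown that
\[
X_n=Z_-\cup V^q\cup Z_+,
\]
with $Z_\pm$ and $V$ independent of $q$.

Inversion exchanges the indices $1$ and $3$. So $V$ has $w_1+w_3$ handles of each of these indices, and $2w_2$ handles of index $2$. Proposition~\ref{P:Repeat} gives
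\[
g(X_n)\leq q(2w_2+w_1+w_3)+C'\leq q\,(2m\chi(X)+3c)+C'.
\]
Finally, $q$ is within a constant of $n/2m$, and the finitely many $n<r_0$ can be absorbed into the constant.
\end{proof}

We can now prove the two general theorems, which we restate for convenience.

\begin{repA}
Let $X_n$ be either the connected sum of $n$ copies of $X$, or the $n$--fold cyclic cover of $X$ determined by a fixed primitive class $\theta\in H^1(X;\Z)$. Then $g(X_n)/n$ and $\mu(X_n)/n$ converge, and
\[
g(X_n)=\frac{\chi(X_n)+3\mu(X_n)}{4}+o(n).
\]
\end{repA}

\begin{proof}
Put $e=8$ in the case of connected sums and $e=0$ in the case of covers, and set
\[
D_n=\frac{\chi(X_n)+3\mu(X_n)-e}{4}.
\]
We claim that for each $m$ there is a constant $C_m$ such that
\begin{equation}\label{E:Upper}
g(X_n)\leq \frac{n}{m}D_m+C_m\qquad\text{for all }n.
\end{equation}
Choose a handle decomposition of $X_m$ realizing $\mu(X_m)$, with $a,\ell,b$ handles of index $1,2,3$.

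Consider connected sums first. Removing the $0$-- and $4$--handles from $X_m$ gives a cobordism from $S^3$ to $S^3$. Let $V$ be the composite of two copies of it, the first with the chosen decomposition and the second with the dual one. Then $V$ has $a+b,\ 2\ell,\ a+b$ handles of index $1,2,3$. Since $\ell=\chi(X_m)-2+a+b$, equation \eqref{E:Odd} gives $a+b+2\ell=2D_m$. Write $n=2qm+r$ with $0\leq r<2m$. Apply Proposition~\ref{P:Repeat} with $Z_-=B^4$ and with $Z_+$ a punctured copy of $X_r$, where $X_0=S^4$. This proves \eqref{E:Upper}.

Now consider covers. Let $f:X_m\to\R$ be a Morse function giving the chosen decomposition. Represent $\theta_m$ by a smooth map $\phi:X_m\to\R/\Z$ which is locally constant near the critical points of $f$. For large $T$, the map $\phi+Tf$ also represents $\theta_m$, and it has exactly the same critical points as $f$, with the same indices. So Proposition~\ref{P:Covers} applies with $c=a+b$. By \eqref{E:Odd} we have $\chi(X_m)+3c/2=D_m$, and \eqref{E:Upper} follows.

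Let $\lambda=\inf_m D_m/m$. By \eqref{E:Upper}, $\limsup g(X_n)/n\leq\lambda$. By \eqref{E:Lower}, $g(X_n)+2\geq D_n\geq n\lambda$. Hence $g(X_n)/n$ and $D_n/n$ both converge to $\lambda$. Since $\chi(X_n)/n$ converges, so does $\mu(X_n)/n$.
\end{proof}

\begin{repB}
If some finite cover of $X$ has positive first Betti number, then
\[
g_\infty(X)=\frac{\chi(X)+3\mu_\infty(X)}{4}.
\]
\end{repB}

\begin{proof}
Let $Y\to X$ be any cover, of finite degree $d$. Choose a common finite cover $Y'$ of $Y$ and of a cover with positive first Betti number. Then $b_1(Y')>0$. Let $d'$ be the degree of $Y'$ over $X$, and let $Y'_n$ be the cyclic covers determined by a primitive class on $Y'$.

By \eqref{E:Upper} with $m=1$, and then Lemma~\ref{L:Basic}(3),
\[
4g_\infty(X)\leq\lim_{n\to\infty}\frac{4g(Y'_n)}{nd'}\leq\chi(X)+\frac{3\mu(Y')}{d'}\leq\chi(X)+\frac{3\mu(Y)}{d}.
\]
By Lemma~\ref{L:Basic}(3), and then \eqref{E:Lower},
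\[
\frac{4g(Y)}{d}\geq\frac{4g(Y'_n)}{nd'}\geq\chi(X)+3\mu_\infty(X)-\frac{8}{nd'} .
\]
Let $n\to\infty$ in the second inequality, and take the infimum over $Y$ in both.
\end{proof}

In particular, under the hypothesis of the theorem, $g_\infty(X)=\chi(X)$ if and only if $X$ has finite covers with handle decompositions in which the number of $1$-- and $3$--handles is arbitrarily small compared with the degree. No information about the attaching links is needed.

\section{Examples}

\subsection{Connected sums}

Suppose $X$ has a handle decomposition with no $1$-- or $3$--handles. Its trisection genus is at least $b_2(X)$, and the decomposition gives a trisection of that genus only if the attaching link has the smallest possible tunnel number. For sums of many copies, this condition hardly matters.

\begin{cor}
If $X$ has a handle decomposition with no $1$-- or $3$--handles, then there is a constant $C$ such that
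\[
n\,b_2(X)\leq g(\#^nX)\leq n\,b_2(X)+C\qquad\text{for all }n.
\]
\end{cor}

\begin{proof}
Here $\mu(X)=\chi(X)=b_2(X)+2$, so $D_1=b_2(X)$. Apply \eqref{E:Upper} and Lemma~\ref{L:Basic}(2).
\end{proof}

We also get a necessary condition for the genus to be additive on the powers of a single manifold.

\begin{cor}
If $g(\#^nX)=n\,g(X)$ for infinitely many $n$, then $4g(X)=\chi(X)+3\mu(X)-8$, and every minimal genus trisection of $X$ is balanced.
\end{cor}

\begin{proof}
Inequality \eqref{E:Upper} gives $g(X)\leq D_1$, so equality holds in \eqref{E:Lower}. Apply Lemma~\ref{L:Basic}(1).
\end{proof}

\subsection{Real and complex hyperbolic manifolds}

Following~\cite{BM}, call a Morse function $X\to S^1$ {\em perfect} if all its critical points have index $2$. Such a function is not null-homotopic, since a lift to $\R$ would have a minimum. After lifting it through a finite cover of the circle, we may assume that it represents a primitive class. Its pullback to a finite cover of $X$ is again perfect.

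\begin{cor}\label{C:Perfect}
Suppose a finite cover $Y$ of $X$ has a perfect Morse function to $S^1$, and let $Y_n$ be the associated cyclic covers. Then there is a constant $C$ with $\chi(Y_n)<g(Y_n)\leq\chi(Y_n)+C$ for all $n$. Moreover $g_\infty(X)=\chi(X)$.
\end{cor}

\begin{proof}
The upper bound is Proposition~\ref{P:Covers} with $m=1$ and $c=0$. Every finite cover of $X$ has nontrivial fundamental group, so its genus exceeds its Euler characteristic by Lemma~\ref{L:Basic}(2). The two bounds give $g_\infty(X)=\chi(X)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Hyperbolic}]
In each case we exhibit a finite cover with a perfect Morse function and apply Corollary~\ref{C:Perfect}.

Battista and Martelli~\cite{BM} construct a closed hyperbolic $4$--manifold which is tessellated by right-angled $120$--cells and has a perfect Morse function to $S^1$. In the real hyperbolic case, $X$ shares a finite cover with this manifold.

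The Davis manifold covers the reflection orbifold of the Coxeter group $[5,3,3,5]$. This group is commensurable with $[5,3,3,4]$ by~\cite{JKRT}, and $[5,3,3,4]$ contains the reflection group of the right-angled $120$--cell with finite index. The Davis manifold has $b_1=24$ and $b_2=72$ by~\cite{RT}, so its Euler characteristic is $26$.

In the complex hyperbolic case, a theorem of Eyssidieux~\cite{Eys} (see also~\cite{LIP}) provides a finite cover $Y$ of $X$ whose Albanese map is an immersion. We pass from this to a Morse function as in~\cite{LIP}. The holomorphic $1$--forms on $Y$ span the cotangent space at every point. By Sard's theorem, those which are transverse to the zero section form a dense open set. The map $\omega\mapsto[\operatorname{Re}\omega]$ is an isomorphism from the space of holomorphic $1$--forms to $H^1(Y;\R)$. So, after scaling, we can choose a transverse $\omega$ for which $[\operatorname{Re}\omega]$ is a nonzero integral class. Integrating $\operatorname{Re}\omega$ gives a map $Y\to S^1$. Near a critical point, this map is the real part of a holomorphic function with a nondegenerate critical point, so the index is $2$.
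\end{proof}

In the real hyperbolic case the volume is $4\pi^2\chi/3$. Hence the infimum of $g(X)/\operatorname{vol}(X)$ over all closed oriented hyperbolic $4$--manifolds is exactly $3/(4\pi^2)$. For comparison, the bounds on the trisection genus of the Davis manifold itself given in~\cite{CT} are $96$ and $5621$.

\subsection{Lefschetz fibrations}

Our last family includes examples in which the odd handles do contribute. Let $f:X\to B$ be a Lefschetz fibration, possibly achiral and possibly without critical points, with connected regular fiber $F$ and with base of genus at least one. There is an exact sequence
\[
\pi_1(F)\to\pi_1(X)\to\pi_1(B)\to1;
\]
see~\cite[\S8.1]{GS}. Let $K$ be the image of $\pi_1(F)$, and let $\kappa\in\{1,2,\dots,\infty\}$ be the supremum of the orders of the images of $K$ in the finite quotients of $\pi_1(X)$.

\begin{cor}
With this notation,
\[
g_\infty(X)=\chi(X)+\frac{3|\chi(B)|}{\kappa}.
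\]
\end{cor}

\begin{proof}
Let $Y\to X$ be a cover of degree $d$. Let $B'\to B$ be the cover corresponding to the image of $\pi_1(Y)$, and let $d_B$ be its degree. Then $f$ lifts to a Lefschetz fibration $f':Y\to B'$ with connected fibers. We have $d=d_Bd_F$, where $d_F=[K:K\cap\pi_1(Y)]$, and the supremum of $d_F$ over all $Y$ is $\kappa$.

Since $\pi_1(Y)$ maps onto $\pi_1(B')$, its rank is at least $2+d_B|\chi(B)|$. Lemma~\ref{L:Basic}(2) then gives
\[
\frac{g(Y)}{d}\geq\chi(X)+\frac{3|\chi(B)|}{d_F}.
\]

For the other direction, choose a Morse function $\psi:B'\to S^1$ in a primitive class whose only critical points are $|\chi(B')|$ saddles. Arrange that none of them is a critical value of $f'$. Then $\psi\circ f'$ represents a primitive class. At each Lefschetz point it has a nondegenerate critical point of index $2$. Its other critical points form the regular fibers over the saddles, and along these it is Morse--Bott of index $1$.

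Perturb it near each such fiber using a Morse function on the fiber with one minimum and one maximum. Each saddle then contributes one critical point of index $1$, one of index $3$, and some of index $2$. Proposition~\ref{P:Covers}, applied to $Y$ with $m=1$ and $c=2d_B|\chi(B)|$, gives
\[
g_\infty(X)\leq\chi(X)+\frac{3|\chi(B)|}{d_F}.
\]
Taking the infimum over $Y$ in both inequalities completes the proof.
\end{proof}

For an $S^2$--bundle over $B$ we have $\kappa=1$, and we recover the value $g_\infty=|\chi(B)|$ found in~\cite{CT}. At the other extreme, if the base is a torus, or if $K$ is infinite and $\pi_1(X)$ is residually finite, then $g_\infty(X)=\chi(X)$ whatever the monodromy.

\begin{thebibliography}{99}

\bibitem{BM} L. Battista and B. Martelli, \emph{Hyperbolic 4-manifolds with perfect circle-valued Morse functions}, Trans. Amer. Math. Soc. 375 (2022).

\bibitem{CGP} N. A. Castro, D. T. Gay and J. Pinz\'on-Caicedo, \emph{Diagrams for relative trisections}, Pacific J. Math. 294 (2018), 275--305.

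\bibitem{CO} N. A. Castro and B. Ozbagci, \emph{Trisections of 4-manifolds via Lefschetz fibrations}, Math. Res. Lett. 26 (2019); arXiv:1705.09854.

\bibitem{CT} M. Chu and S. Tillmann, \emph{Reflections on trisection genus}, arXiv:1809.04801.

\bibitem{Eys} P. Eyssidieux, \emph{Orbifold K\"ahler groups related to arithmetic complex hyperbolic lattices}, preprint, 2018.

\bibitem{GK} D. Gay and R. Kirby, \emph{Trisecting 4-manifolds}, Geom. Topol. 20 (2016), 3097--3132.

\bibitem{GS} R. E. Gompf and A. I. Stipsicz, \emph{4-manifolds and Kirby calculus}, Grad. Stud. Math. 20, Amer. Math. Soc., 1999.

\bibitem{Gromov} M. Gromov, \emph{Positive curvature, macroscopic dimension, spectral gaps and higher signatures}, in Functional analysis on the eve of the 21st century, Vol. II, Birkh\"auser, 1996, 1--213.

\bibitem{IN} G. Islambouli and P. Naylor, \emph{Multisections of 4-manifolds}, Trans. Amer. Math. Soc. 377 (2024).

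\bibitem{JKRT} N. W. Johnson, R. Kellerhals, J. G. Ratcliffe and S. T. Tschantz, \emph{Commensurability classes of hyperbolic Coxeter groups}, Linear Algebra Appl. 345 (2002), 119--147.

\bibitem{Koenig} D. Koenig, \emph{Trisections of 3-manifold bundles over $S^1$}, Algebr. Geom. Topol. 21 (2021).

\bibitem{Lickorish} W. B. R. Lickorish, \emph{A representation of orientable combinatorial 3-manifolds}, Ann. of Math. 76 (1962), 531--540.

\bibitem{LIP} C. Llosa Isenrich and P. Py, \emph{Subgroups of hyperbolic groups, finiteness properties and complex hyperbolic lattices}, Invent. Math. 235 (2024).

\bibitem{MTW} F. Manin, B. Tshishiku and S. Weinberger, \emph{Morse complexity of homology classes}, arXiv:2607.20259.

\bibitem{MSZ} J. Meier, T. Schirmer and A. Zupan, \emph{Classification of trisections and the generalized property R conjecture}, Proc. Amer. Math. Soc. 144 (2016), 4983--4997.

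\bibitem{RT} J. G. Ratcliffe and S. T. Tschantz, \emph{On the Davis hyperbolic 4-manifold}, Topology Appl. 111 (2001), 327--342.

\bibitem{Reid} K. Reidemeister, \emph{Zur dreidimensionalen Topologie}, Abh. Math. Sem. Univ. Hamburg 9 (1933), 189--194.

\bibitem{Singer} J. Singer, \emph{Three-dimensional manifolds and their Heegaard diagrams}, Trans. Amer. Math. Soc. 35 (1933), 88--111.

\end{thebibliography}
\end{document}
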